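\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Isotropic matroids and local complementation\\over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi proved that a graph is classified up to local equivalence by a binary
matroid, its isotropic matroid. We prove the corresponding theorem for
weighted graphs over every field, and extend it to totally isotropic subspaces
of every dimension, that is, to stabilizer codes. For codes the invariant is a
matroid with a distinguished subset, and we determine the fields over which
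this subset may be omitted. We also remove the compatibility hypothesis from
Traldi's theorems on pivot equivalence.

\bigskip

Mathematics Subject Classification. 05B35, 05C50, 81P73
\end{abstract}

\section{Introduction}

Let $F$ be a field. An $F$\emph{-graph} $G$ consists of a finite vertex-set $V$
and a symmetric $V\times V$ matrix $A=A(G)$ with entries in $F$. Distinct
vertices $v$ and $w$ are \emph{neighbors} if $A_{vw}\neq0$, and $v$ is
\emph{looped} if $A_{vv}\neq0$. Thus a $GF(2)$-graph is a looped simple graph.
There are three kinds of \emph{local operations} on $F$-graphs. A \emph{loop
change} alters a diagonal entry of $A$. A \emph{scaling} replaces $A$ with
$DAD$, where $D$ is an invertible diagonal matrix. A \emph{local
complementation} at an unlooped vertex $v$ replaces $A$ with
$A+\lambda aa^{T}$, where $a$ is the $v$ column of $A$ and $\lambda\in F$.
Graphs related by a sequence of local operations are \emph{locally equivalent}.

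Over $GF(2)$, local equivalence is the subject of Bouchet's theory of isotropic
systems \cite{B1,B2}, and it is the same as local Clifford equivalence of graph
states \cite{VDD}. Traldi \cite{T} showed that it is detected by an ordinary
matroid: two looped simple graphs are locally equivalent, up to isomorphism, if
and only if the binary matroids represented by their matrices
$(I\mid A\mid I+A)$ are isomorphic. The force of this theorem is that the
matroid is not told which three columns belong to a vertex. These
\emph{isotropic matroids} were studied further by Brijder and Traldi
\cite{BT1,BT3}, and have recently been applied to entanglement \cite{GS}. Local
equivalence over other fields was developed by Bahramgiri and Beigi
\cite{BB1,BB2} and by Kant\'{e} and Rao \cite{KR}, and there is a related
description of stabilizer codes by sets of lines in a projective space
\cite{BCH,BGSV}. In that work the grouping of the coordinates by vertices is
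part of the data. As far as we know, Traldi's theorem has not been extended to
any other field, or to codes.

\begin{definition}
The isotropic matroid $M_{F}(G)$ of an $F$-graph $G$ has an element $v_{t}$ for
each $v\in V$ and $t\in F\cup\{\infty\}$. If $e_{v}$ is the $v$ column of $I$,
then $v_{\infty}$ is represented by $e_{v}$, and $v_{t}$ is represented by
$Ae_{v}+te_{v}$ for $t\in F$.
\end{definition}

Over $GF(2)$ this is Traldi's matroid; his $\phi$, $\chi$ and $\psi$ elements
are $v_{\infty}$, $v_{0}$ and $v_{1}$. Over a larger field, one more operation
visibly preserves the matroid. A \emph{conjugation} replaces the matrix $B$ of
one connected component with $c\,\sigma(B)$, where $0\neq c\in F$ and $\sigma$
is an automorphism of $F$. Our first theorem says that nothing else is lost.

\begin{theorem}
\label{graphs}Let $F$ be any field, and let $G_{1}$ and $G_{2}$ be $F$-graphs.
Then these two conditions are equivalent:

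\begin{enumerate}
\item Up to isomorphism, local operations and conjugations transform $G_{1}$
into $G_{2}$.

\item $M_{F}(G_{1})\cong M_{F}(G_{2})$.
\end{enumerate}
\end{theorem}

Over $GF(2)$ conjugations are trivial, and we recover Traldi's theorem. Over
$GF(p)$ with $p$ an odd prime, only the quadratic character of $c$ matters, so
a connected graph shares its matroid with at most one other local equivalence
class, up to isomorphism.

Theorem \ref{graphs} is a special case of a theorem about subspaces. Let
$K=\bigoplus_{v\in V}K_{v}$, where each $K_{v}$ is a copy of $F^{2}$. We write
vectors of $K$ as pairs $(x,y)\in F^{V}\times F^{V}$, and use the form
\[
\omega((x,y),(x',y'))=\sum_{v\in V}(x_{v}y_{v}'-y_{v}x_{v}').
\]
A subspace $S\subseteq K$ is \emph{totally isotropic} if $S\subseteq S^{\perp}$,
and \emph{Lagrangian} if $S=S^{\perp}$. Over a finite field, these are the
linear stabilizer codes and stabilizer states. The \emph{vertex line} $W_{v}$
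is the set of one-dimensional subspaces of $K_{v}$, and $M(S)$ is the matroid
on $W=\bigcup W_{v}$ represented by the images of these subspaces in $K/S$.

For $Z\subseteq V$ let $K_{Z}=\bigoplus_{v\in Z}K_{v}$. We say $Z$
\emph{splits} $S$ if $S=(S\cap K_{Z})\oplus(S\cap K_{V-Z})$. The minimal
nonempty splitting sets $Z$ partition $V$, and the corresponding subspaces
$S\cap K_{Z}\subseteq K_{Z}$ are the \emph{components} of $S$. If there is only
one, $S$ is \emph{connected}. A \emph{local map} is a linear bijection
$g:K_{V}\rightarrow K_{V'}$ that maps each $K_{v}$ onto some $K_{v'}$, by a
$2\times2$ matrix $g_{v}$. It is a \emph{similitude} if all the $g_{v}$ have the
same determinant. Connected subspaces $S$ and $S'$ are \emph{similar} if
$S'=g(\sigma S)$ for some similitude $g$ and some automorphism $\sigma$ of $F$,
applied to all coordinates. Arbitrary subspaces are similar if their components
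can be matched in similar pairs. Over $GF(2)$, similarity is the usual
equivalence of codes under local Clifford operations and permutations.

\begin{definition}
Let $S$ be totally isotropic, with components $S_{i}\subseteq K_{Z_{i}}$. Let
$\Lambda(S)$ be the set of one-dimensional subspaces of the spaces
$S_{i}^{\perp}/S_{i}\subseteq K/S$, where $S_{i}^{\perp}$ is taken in
$K_{Z_{i}}$. The extended isotropic matroid $M^{+}(S)$ is obtained by adjoining
the points of $\Lambda(S)$ to $M(S)$ as new elements.
\end{definition}

In coding terms, the new elements are logical operators. There are none if $S$
is Lagrangian.

\begin{theorem}
\label{codes}Let $S$ and $S'$ be totally isotropic subspaces over any field.
Then these two conditions are equivalent:

\begin{enumerate}
\item $S$ and $S'$ are similar.

\item Some isomorphism $M^{+}(S)\cong M^{+}(S')$ maps $\Lambda(S)$ onto
$\Lambda(S')$.
\end{enumerate}
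\end{theorem}

One would like to use $M(S)$ alone. This is possible over $GF(2)$, and over no
other field.

\begin{theorem}
\label{plain}Let $S$ and $S'$ denote totally isotropic subspaces over $F$.

\begin{enumerate}
\item If $F=GF(2)$, then $M(S)\cong M(S')$ if and only if $S$ and $S'$ are
similar.

\item If $F=GF(3)$, then $M(S)\cong M(S')$ if and only if $S'=g(S)$ for some
local map $g$. This relation is strictly coarser than similarity.

\item If $|F|\geq4$, there are connected $S$ and $S'$ such that
$M(S)\cong M(S')$, but $S'\neq g(\sigma S)$ for every local map $g$ and every
automorphism $\sigma$ of $F$.
\end{enumerate}
\end{theorem}

An isomorphism is \emph{compatible} if it maps vertex lines to vertex lines.
Traldi also characterized equivalence under edge pivots and under principal
pivot transforms (PPT), but those characterizations require a compatible
isomorphism. The requirement is unnecessary.

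\begin{theorem}
\label{pivots}Let $G_{1}$ and $G_{2}$ be looped simple graphs. Then these two
conditions are equivalent:

\begin{enumerate}
\item Up to isomorphism, PPT operations transform $G_{1}$ into $G_{2}$.

\item Some isomorphism $M_{GF(2)}(G_{1})\cong M_{GF(2)}(G_{2})$ maps $\psi$
elements to $\psi$ elements.
\end{enumerate}

\noindent If both graphs are simple, edge pivots may replace PPT operations in
condition 1.
\end{theorem}

Sections 2 and 3 contain preliminaries. There are then two obstacles. First, a
matroid isomorphism may scramble the vertex lines. In Section 4 we show that,
apart from exchanges of loops and of parallel elements, this happens in just
two ways: one over $GF(2)$, which was found in \cite{T}, and one over $GF(3)$.
Second, when $|F|\geq4$ a matroid isomorphism need not come from a semilinear
map. In Section 5 we show that the isotropic matroid of a connected graph is
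uniquely representable unless the graph is locally equivalent to a star.
Theorems \ref{graphs} and \ref{codes} are proved in Section 6, and Theorem
\ref{plain} in Section 7.

\section{Isotropic subspaces and their matroids}

Our matroid terminology follows Oxley \cite{O}. When $F$ is infinite, our
matroids are infinite but have finite rank. Throughout, $S$ is totally
isotropic and $n=|V|$. We name the elements of $W_{v}$ by
$v_{t}=\langle(t,1)\rangle$ and $v_{\infty}=\langle(1,0)\rangle$, and we put
$\Phi=\{v_{\infty}\mid v\in V\}$ and $W_{Z}=\bigcup_{v\in Z}W_{v}$. A
\emph{transversal} contains exactly one element of each vertex line, and a
\emph{subtransversal} contains at most one.

If $G$ is an $F$-graph with matrix $A$, let $S(G)=S(A)$ be the kernel of the map
$(x,y)\mapsto x+Ay$. It is Lagrangian because $A$ is symmetric, and
$M(S(G))=M_{F}(G)$.

The rank of $W_{Z}$ in $M(S)$ is $2|Z|-\dim(S\cap K_{Z})$. Hence $Z$ splits $S$
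if and only if $W_{Z}$ is a separator of $M(S)$. For $S=S(G)$ this rank is
$|Z|$ plus the rank of the submatrix $A[V-Z,Z]$, so the components of $S(G)$
correspond to those of $G$.

Two subtransversals \emph{disagree} at a vertex line if it contains an element
of one and a different element of the other. The following property is familiar
from Bouchet's theory of multimatroids \cite{B3}.

\begin{lemma}
\label{orth}Let $C$ and $C'$ be circuits of $M(S)$ that are subtransversals.
Then the number of vertex lines at which they disagree is not $1$. If
$F=GF(2)$, the number is even.
\end{lemma}

\begin{proof}
The circuit $C$ gives a vector $s\in S$ whose $v$ component spans the element of
$C\cap W_{v}$ if there is one, and is $0$ otherwise. Similarly $C'$ gives
$s'\in S$. The nonzero terms of the sum $\omega(s,s')=0$ correspond to the
disagreements.
\end{proof}

Call $v$ and $W_{v}$ \emph{degenerate} if $S\cap K_{v}\neq0$.

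\begin{lemma}
\label{shape}A degenerate vertex line consists of a loop of $M(S)$ and a
rank-$1$ component of $M(S)$. A nondegenerate vertex line has rank $2$, contains
no loop, and contains exactly one element of each parallel class in its closure.
\end{lemma}

\begin{proof}
If $0\neq z\in S\cap K_{v}$, then every $s\in S$ is orthogonal to $z$, so the
$v$ component of $s$ is a multiple of $z$. Thus $\{v\}$ splits $S$ and the image
of $K_{v}$ in $K/S$ has dimension $1$. If $S\cap K_{v}=0$, then $W_{v}$ maps
bijectively onto the set of all points of a projective line.
\end{proof}

The next two lemmas are standard. The first is the existence of a graphic
presentation \cite{BB2,B2}, and the second is the purification of a code.

\begin{lemma}
\label{present}If $L$ is Lagrangian then $M(L)$ has a basis that is a
transversal. For each such basis $T$ there are an $F$-graph $G$ and a local map
$g$, fixing all vertices and with all determinants $1$, such that $g(L)=S(G)$
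and $g(T)=\Phi$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal independent subtransversal. If $T$ misses $W_{v}$, then
$T\cup\{v_{0}\}$ and $T\cup\{v_{\infty}\}$ contain circuits that disagree only
at $W_{v}$, contrary to Lemma \ref{orth}. So $T$ is a transversal, and it is a
basis because $M(L)$ has rank $n$. Given any transversal basis $T$, choose
$g_{v}\in SL_{2}(F)$ so that $g(T)=\Phi$. Then $g(L)$ contains no nonzero vector
$(x,0)$, so $g(L)=\{(-Ay,y)\}$ for some matrix $A$. Isotropy says that $A$ is
symmetric.
\end{proof}

\begin{lemma}
\label{purify}Let $S$ be connected, of dimension $n-k$, and let $R$ be a set of
$k$ new vertices. Then there is a connected Lagrangian
$L\subseteq K_{V\cup R}$ with $L\cap K_{V}=S$, such that $M(L)$ is the
restriction of $M^{+}(S)$ to $W$ and $k$ lines $W_{r}$ $(r\in R)$ that span
$\Lambda(S)$. In particular, $M(L)=M^{+}(S)$ if $k\leq1$.
\end{lemma}

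\begin{proof}
The form induced on $S^{\perp}/S$ is nondegenerate, so there is a linear
bijection $j:K_{R}\rightarrow S^{\perp}/S$ with
$\omega(jz,jz')=-\omega(z,z')$. Let $L$ be the kernel of the surjection
\[
K_{V}\oplus K_{R}\rightarrow K_{V}/S,\qquad(s,z)\mapsto(s+S)+j(z).
\]
Then $L$ is totally isotropic of dimension $n+k$, $L\cap K_{V}=S$, and $M(L)$ is
as described. No component of $L$ lies in $K_{R}$, because $L\cap K_{R}=0$. So
if $L$ had two components, $S$ would not be connected.
\end{proof}

\section{Local operations}

The results of this section are versions of known ones \cite{BB1,B2,T,VDD}. We
include proofs, as we need them over all fields.

Suppose a local operation changes $A$ into $B$. Direct substitution shows that
$g(S(A))=S(B)$, where $g$ is given by this table. In the last row, $v$ is
unlooped and $a=Ae_{v}$.
\[
\begin{array}{c|c}
B & g(x,y)\\\hline
A+\mu e_{v}e_{v}^{T} & (x-\mu y_{v}e_{v},\ y)\\
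DAD & (Dx,\ D^{-1}y)\\
A+\lambda aa^{T} & (x,\ y+\lambda x_{v}e_{v})
\end{array}
\]
Each of these local maps has all determinants $1$. It induces a linear bijection
$K/S(A)\rightarrow K/S(B)$, and hence a compatible isomorphism of isotropic
matroids. Each operation is undone by one of the same kind.

\begin{lemma}
\label{basis}Let $T$ be a transversal that is a basis of $M_{F}(G)$. Then some
sequence of local operations on $G$ induces a map that carries $T$ to $\Phi$.
\end{lemma}

\begin{proof}
We use induction on the size of $X=\{v\mid v_{\infty}\notin T\}$. Suppose
$X\neq\varnothing$. Loop changes fix $\Phi$, so we may assume that $A$ has zero
diagonal. If $T$ contains some $v_{t}$ with $t\neq0,\infty$, then local
complementation at $v$ with $\lambda=-1/t$ carries $v_{t}$ to $v_{\infty}$ and
fixes the other vertex lines pointwise. This makes $X$ smaller.

Otherwise $T$ contains $v_{0}$ for all $v\in X$. As $T$ is a basis, the
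principal submatrix $A[X]$ is nonsingular, so $X$ contains neighbors $v$ and
$w$. Local complementation at $w$ with $\lambda=1$ fixes $T$, and makes the $v$
diagonal entry $t=A_{vw}^{2}\neq0$. Removing all loops now carries $v_{0}$ to
$v_{t}$ without changing $X$, and the first case applies.
\end{proof}

\begin{proposition}
\label{dictionary}Let $G_{1}$ and $G_{2}$ be connected $F$-graphs. Then
$S(G_{1})$ and $S(G_{2})$ are similar if and only if, up to isomorphism, local
operations and conjugations transform $G_{1}$ into $G_{2}$.
\end{proposition}

\begin{proof}
The ``if'' direction follows from the table, because $\sigma S(A)=S(\sigma A)$
and the similitude $(x,y)\mapsto(cx,y)$ carries $S(A)$ to $S(cA)$.

For the converse, let $A$ and $B$ be the matrices of the two graphs. After
applying an automorphism of $F$ to $A$ and renaming vertices, we have
$g(S(A))=S(B)$, where $g$ fixes all vertices and all its determinants equal $c$.
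The transversal $g(\Phi)$ is a basis of $M_{F}(G_{2})$, so by Lemma \ref{basis}
we may assume $g(\Phi)=\Phi$. Then $g(x,y)=(cDx+Ey,D^{-1}y)$ for diagonal
matrices $D$ and $E$. The equality $g(S(A))=S(B)$ says that $B=cDAD-ED$, so $B$
is obtained from $cA$ by a scaling and loop changes.
\end{proof}

\section{Recovering the vertex lines}

Call an automorphism of $M(S)$ \emph{tame} if it is induced by a linear
automorphism of $K/S$ that fixes $S^{\perp}/S$ pointwise. The tame automorphisms
form a group, which includes the transpositions of two loops and of two parallel
elements. Each extends to an automorphism of $M^{+}(S)$ that is the identity on
$\Lambda(S)$.

\begin{theorem}
\label{lines}Let $S$ and $S'$ be totally isotropic subspaces over any field, and
let $\beta:M(S')\rightarrow M(S)$ be an isomorphism. Then there is a tame
automorphism $\alpha$ of $M(S)$ such that $\alpha\beta$ is compatible. If
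$\beta$ maps a given transversal onto a transversal $T$, then $\alpha$ can be
chosen so that $\alpha(T)=T$.
\end{theorem}

The plan of correcting $\beta$ by automorphisms, beginning with exchanges of
parallels, is Traldi's \cite[Section 5]{T}. His case analysis of adjacency
matrices is replaced here by an application of Lemma \ref{orth} to both
partitions of the ground set.

Call the vertex lines of $S$ \emph{red blocks}, and the images under $\beta$ of
the vertex lines of $S'$ \emph{blue blocks}. Lemmas \ref{orth} and \ref{shape}
hold for each color. If $T$ is given, we call its elements \emph{marked}, so
that every block has one marked element. If not, the remarks about marks below
may be ignored. A block is \emph{exceptional} if it has only one color.

By composing $\beta$ with a tame automorphism that preserves marks, we may
assume that no such automorphism reduces the number of exceptional blocks. We
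must show that this number is $0$.

\subsection{Loops and parallels}

\begin{lemma}
\label{parallel}No exceptional block is degenerate, and no two exceptional
blocks of different colors have the same closure.
\end{lemma}

\begin{proof}
By Lemma \ref{shape}, the degenerate blocks of either color correspond to the
rank-$1$ components $C$ of $M(S)$. Let $C\cup\{z\}$ be red and $C\cup\{z'\}$ be
blue. Each of the loops $z,z'$ is marked exactly when no element of $C$ is. If
$z\neq z'$, the transposition $(zz')$ preserves marks and reduces the number of
exceptional blocks. So $z=z'$.

Now let $X$ be red and $Y$ blue, both exceptional, with the same closure. By
Lemma \ref{shape}, each element of $X$ is equal or parallel to exactly one
element of $Y$. Exchanging all these pairs carries $Y$ to $X$ and moves nothing
outside $X\cup Y$. This reduces the number of exceptional blocks, and it
preserves marks if the marked elements $x\in X$ and $y\in Y$ are equal or
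parallel.

Suppose they are not. Let $x'\in Y$ be in the parallel class of $x$, and let
$y'\in X$ be in the parallel class of $y$. Both $x'$ and $y'$ are unmarked, so
$x'\neq x$ and $y'\neq y$. The circuits $\{x,x'\}$ and $\{y,y'\}$ are
subtransversals of the red partition, and they disagree at $X$. By Lemma
\ref{orth}, $x'$ and $y$ lie in one red block $X'$. This block is exceptional,
and it has the same closure and the same marked element as $Y$. So the preceding
exchange applies to $X'$ and $Y$.
\end{proof}

\subsection{The exchange graph}

Let $\Gamma$ be the bipartite graph whose vertices are the exceptional blocks,
with an edge joining the red and blue blocks of each of their elements. Blocks
that share two elements have the same closure, so $\Gamma$ is simple by Lemma
\ref{parallel}. It is finite, and regular of degree $|F|+1$. We write $N(Y)$ for
the set of neighbors of $Y$ in $\Gamma$.

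\begin{lemma}
\label{exchange}If $\Gamma$ is not empty, then either $F=GF(3)$ and every
component of $\Gamma$ is $K_{4,4}$, or $F=GF(2)$ and every component of $\Gamma$
is a cube, that is, $K_{4,4}$ minus a perfect matching.
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be distinct blue blocks with a common neighbor $X$. Both are
subtransversals of the red partition, and any three elements of either one form
a circuit. Suppose $|N(Y)\cup N(Y')|\geq5$. Then there are disjoint two-element
subsets of $N(Y)-\{X\}$ and $N(Y')-\{X\}$. Together with $X$, they determine
three-element circuits in $Y$ and $Y'$ that disagree only at $X$. This
contradicts Lemma \ref{orth}, so
\[
|F|+1\leq|N(Y)\cup N(Y')|\leq4.
\]
If $|F|=3$ then $N(Y)=N(Y')$ for all such pairs, so every component is
$K_{4,4}$.

Let $|F|=2$. Then $Y$ and $Y'$ are circuits, and they disagree at each common
neighbor. By Lemma \ref{orth} they have exactly two common neighbors. The same
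holds with the colors reversed. Let $X_{4}$ be red, with neighbors
$Y_{1},Y_{2},Y_{3}$. Any two of the pairs $N(Y_{j})-\{X_{4}\}$ share exactly one
block. No block lies in all three pairs, since it would have three neighbors in
common with $X_{4}$. So the pairs are $\{X_{2},X_{3}\}$, $\{X_{1},X_{3}\}$ and
$\{X_{1},X_{2}\}$ respectively, for three red blocks $X_{1},X_{2},X_{3}$. The
third neighbor $Y_{4}$ of $X_{1}$ is not adjacent to $X_{4}$, and it shares a
second neighbor with each of $Y_{2}$ and $Y_{3}$. Hence
$N(Y_{4})=\{X_{1},X_{2},X_{3}\}$, and the component is a cube.
\end{proof}

\medskip

This proves Theorem \ref{lines} for $|F|\geq4$. For the other two fields,
consider a component of $\Gamma$ with red blocks $X_{1},\dots,X_{4}$ and blue
blocks $Y_{1},\dots,Y_{4}$, and let $Z\subseteq V$ be the set of four vertices
corresponding to the $X_{i}$. In each case we construct a tame automorphism that
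preserves marks, carries the $Y_{j}$ to the $X_{i}$, and fixes every element
outside $W_{Z}$. This contradicts our assumption on $\beta$ and completes the
proof.

\subsection{The ternary case}

The linear relations among the four points of $Y_{j}$ form a two-dimensional
subspace of $S\cap K_{Z}$. The subspaces obtained from $Y_{1}$ and $Y_{2}$
intersect trivially, because $Y_{1}$ and $Y_{2}$ disagree at every $X_{i}$. So
$S\cap K_{Z}$ is Lagrangian in $K_{Z}$. The $Z$ component of any vector of
$S^{\perp}$ is orthogonal to $S\cap K_{Z}$, and therefore lies in it. It follows
that $K/S=U\oplus U'$, where $U$ and $U'$ are the images of $K_{Z}$ and
$K_{V-Z}$, that $\dim U=4$, and that $S^{\perp}/S\subseteq U'$.

Any two $X_{i}$ together contain two points of every $Y_{j}$, so they span $U$.
Thus the $X_{i}$ are pairwise skew lines, and likewise so are the $Y_{j}$.
Identify $U$ with $F^{2}\otimes F^{2}$ so that $X_{1},X_{2},X_{3}$ have the form
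$a\otimes F^{2}$. The lines that meet all three are the four lines
$F^{2}\otimes b$, so these are the $Y_{j}$. Then $X_{4}$ is the remaining line of
the form $a\otimes F^{2}$.

The marked points of $W_{Z}$ are $a\otimes h(a)$ for a permutation $h$ of the
four points of the projective line. As $PGL_{2}(3)$ is the full symmetric group
on these points, we may take $h$ to be linear. (If there are no marks, take
$h=1$.) The linear map that acts on $U$ by
\[
a\otimes b\mapsto h^{-1}(b)\otimes h(a),
\]
and on $U'$ as the identity, induces the required automorphism.

\subsection{The binary case}

The cube is the configuration behind the bent 4-paths of \cite{T}. Number its
blocks so that $X_{i}$ meets $Y_{j}$ exactly when $i\neq j$, and let $x_{ij}$ be
their common element. For a permutation $\pi$ in the Klein four-group
$\{1,(12)(34),(13)(24),(14)(23)\}$, define $\alpha_{\pi}$ by
\[
\alpha_{\pi}(x_{ij})=x_{\pi(j)\pi(i)},
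\]
with all other elements of $W$ fixed. Then $\alpha_{\pi}$ interchanges the red
and blue blocks of the cube.

We add subsets of $W$ by symmetric difference. For $C\subseteq W$, let
$\overline{C}\in K$ be the sum of the nonzero vectors that span the elements of
$C$. So $C$ is a cycle of $M(S)$ exactly when $\overline{C}\in S$.

\begin{lemma}
\label{cube}If $\overline{C}\in S^{\perp}$ then $C+\alpha_{\pi}(C)$ is a cycle
of $M(S)$.
\end{lemma}

\begin{proof}
The vectors $\overline{Y_{j}}$ sum to $0$, and span a three-dimensional subspace
$H$ of $S\cap K_{Z}$. Its orthogonal complement $H^{\perp}$ in $K_{Z}$ has
dimension $5$. Put $D_{ij}=\{x_{ij},x_{ji}\}$. This set disagrees with $Y_{m}$
at no red block if $m\in\{i,j\}$, and at two red blocks otherwise. So
$\overline{D_{ij}}\in H^{\perp}$. As
$\omega(\overline{D_{12}},\overline{D_{13}})=1$, the vectors $\overline{D_{12}}$
and $\overline{D_{13}}$ span $H^{\perp}$ modulo $H$.

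If $\overline{C}\in S^{\perp}$ then $\overline{C\cap W_{Z}}\in H^{\perp}$. The
subsets of $W_{Z}$ with zero sum in $K$ are the sums of the $X_{i}$. Hence
$C\cap W_{Z}$ is a sum of some of the sets $X_{i}$, $Y_{j}$, $D_{12}$ and
$D_{13}$, and it suffices to check the assertion for these sets. The $X_{i}$ and
$Y_{j}$ are cycles, and $\alpha_{\pi}$ permutes them. Finally,
$\alpha_{\pi}(D_{ij})$ is $D_{ij}$ or $D_{kl}$, where
$\{i,j,k,l\}=\{1,2,3,4\}$, and
\[
D_{ij}+D_{kl}=X_{i}+X_{j}+Y_{k}+Y_{l}
\]
is a cycle.
\end{proof}

\medskip

Applied to cycles, Lemma \ref{cube} shows that $\alpha_{\pi}$ preserves the
cycle space. So $\alpha_{\pi}$ is an automorphism of $M(S)$, and it induces a
linear automorphism of $K/S$. The lemma also shows that this linear map fixes
$S^{\perp}/S$ pointwise. That is, $\alpha_{\pi}$ is tame.

The marked elements of the cube are $x_{i\delta(i)}$, for a permutation $\delta$
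with no fixed point. They are preserved by $\alpha_{\pi}$ if
$\pi\delta^{-1}\pi^{-1}=\delta$. If $\delta$ is a product of two transpositions,
take $\pi=1$. If $\delta=(a\,b\,c\,d)$, take $\pi=(a\,b)(c\,d)$. This completes
the proof of Theorem \ref{lines}.

\subsection{Pivots}

Traldi \cite[Section 4]{T} proved the statement obtained from Theorem
\ref{pivots} by requiring the isomorphism in condition 2 to be compatible. The
$\psi$ elements form a transversal. So by Theorem \ref{lines}, any isomorphism
that satisfies condition 2 can be replaced with a compatible one that also
satisfies it. Theorem \ref{pivots} follows.

The $\psi$ elements cannot simply be deleted. The adjacency matrices of a
6-cycle and of two disjoint triangles differ only by a permutation of columns,
so their matrices $(I\mid A)$ represent isomorphic matroids. But pivots preserve
connectedness.

\section{Unique representability}

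Suppose a matroid is given by vectors $u_{e}$ that span an $F$-vector space $U$,
and $\rho$ is a representation of the same matroid in a vector space $U'$ over a
field $F'$. We say $\rho$ is \emph{semilinear} if there are a field embedding
$\sigma:F\rightarrow F'$ and a $\sigma$-semilinear map $\tau:U\rightarrow U'$
such that each $\rho(e)$ is a nonzero multiple of $\tau(u_{e})$.

A \emph{star} is a connected $F$-graph in which one vertex is incident on all
the non-loop edges. Every connected graph with at most two vertices is a star.

\begin{theorem}
\label{unique}Let $G$ be a connected $F$-graph with at least two vertices, and
let $\rho$ be a representation of $M_{F}(G)$ over any field $F'$. Then $\rho$ is
semilinear if either of these conditions holds:

\begin{enumerate}
\item $G$ is not locally equivalent to a star.

\item The restriction of $\rho$ to some vertex line is semilinear.
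\end{enumerate}
\end{theorem}

In particular, under condition 1 the matroid $M_{F}(G)$ is representable over
$F'$ if and only if $F$ embeds in $F'$. Some condition is needed: the matroid of
a single edge is a line with every point doubled, and any permutation of the
points of the line gives another representation.

A vertex is \emph{simplicial} if its neighbors are pairwise adjacent.

\begin{lemma}
\label{adjacent}If $G$ is connected and not locally equivalent to a star, then
$G$ is locally equivalent to a graph with two adjacent non-simplicial vertices.
\end{lemma}

\begin{proof}
We remove loops whenever they appear. If $x$ and $y$ are adjacent neighbors of
$u$, then local complementation at $u$ with
$\lambda=-A_{xy}/(A_{xu}A_{uy})$ deletes the edge $xy$, and it alters only edges
between neighbors of $u$. Some vertex $u$ has two neighbors, so we may assume
that $u$ is not simplicial.

We are done unless every neighbor of $u$ is simplicial. In that case
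connectedness implies that $u$ is adjacent to all other vertices. As $G$ is not
a star, $G-u$ has an edge $xy$. Since $x$ is simplicial and $u$ is not, some
vertex $z\neq x$ is not adjacent to $x$. Delete the edge $uy$ by local
complementation at $x$. In the resulting graph, $x$ has the nonadjacent
neighbors $u$ and $y$, and its neighbor $u$ has the nonadjacent neighbors $x$
and $z$.
\end{proof}

\medskip

We use Hua's theorem \cite[Theorem 1.15]{A}, in this form: an additive map
$\sigma$ between commutative fields is a field embedding if $\sigma(1)=1$ and
$\sigma(t)\sigma(t^{-1})=1$ for all $t\neq0$. The argument with chordless cycles
at the end of the proof below is modeled on work of Engel and Schneider
\cite{ES} on diagonal similarity.

\medskip

\begin{proof}[Proof of Theorem \ref{unique}]
Local operations induce linear bijections of the representing spaces, so we may
replace $G$ with a locally equivalent graph. We assume that $A$ has zero
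diagonal and, under condition 1, that $G$ has adjacent non-simplicial vertices
$u$ and $v$.

Choose coordinates so that $\rho(w_{\infty})=e_{w}$ for all $w$, and let $N$ be
the matrix whose $w$ column is $\rho(w_{0})$. The fundamental circuits with
respect to $\Phi$ show that $N$ and $A$ have their nonzero entries in the same
positions. No vertex is degenerate, so after rescaling the representing vectors
we have
\[
\rho(w_{t})=Ne_{w}+b_{w}(t)e_{w}\qquad(t\in F),
\]
where $b_{w}:F\rightarrow F'$ is injective and $b_{w}(0)=0$. Let $X\subseteq V$,
and choose $t_{w}\in F$ for each $w\in X$. The transversal that contains
$w_{t_{w}}$ for $w\in X$ and $w_{\infty}$ for $w\notin X$ is dependent in both
representations or in neither. Thus
\begin{equation}
\det\bigl(A[X]+\mathrm{diag}(t_{w})\bigr)=0\iff
\det\bigl(N[X]+\mathrm{diag}(b_{w}(t_{w}))\bigr)=0. \label{det}
\end{equation}
For neighbors $x$ and $y$, taking $X=\{x,y\}$ gives
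\begin{equation}
b_{x}(t)\,b_{y}(A_{xy}^{2}/t)=N_{xy}N_{yx}\qquad(t\neq0). \label{edge}
\end{equation}

\emph{Step 1: if $w$ is not simplicial then $b_{w}$ is additive.} Let $x$ and
$y$ be nonadjacent neighbors of $w$, and let $r,s\in F$ be nonzero. Take
$X=\{x,w,y\}$, $t_{x}=A_{xw}^{2}/r$, $t_{y}=A_{wy}^{2}/s$ and $t_{w}=r+s$. The
first determinant in (\ref{det}) is $t_{x}t_{y}(t_{w}-r-s)=0$. So the second is
also $0$, and with (\ref{edge}) this gives
\[
b_{w}(r+s)=\frac{N_{xw}N_{wx}}{b_{x}(t_{x})}+\frac{N_{wy}N_{yw}}{b_{y}(t_{y})}
=b_{w}(r)+b_{w}(s).
\]

\emph{Step 2: some $b_{w}$ is a constant multiple of a field embedding
$\sigma$.} Under condition 2 this is immediate. Under condition 1, Step 1 shows
that the maps
\[
\sigma(t)=\frac{b_{u}(t)}{b_{u}(1)}\qquad\text{and}\qquad
\theta(t)=\frac{b_{u}(1)\,b_{v}(A_{uv}^{2}t)}{N_{uv}N_{vu}}
\]
are additive. By (\ref{edge}), $\theta(1/t)=1/\sigma(t)$ for $t\neq0$. For
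$t\neq0,-1$, apply $\theta$ to the identity $1/(1+t)+1/(1+t^{-1})=1$. We obtain
\[
\frac{1}{1+\sigma(t)}+\frac{1}{1+\sigma(t^{-1})}=1,
\]
which simplifies to $\sigma(t)\sigma(t^{-1})=1$. This equation also holds for
$t=-1$. By Hua's theorem, $\sigma$ is a field embedding.

\emph{Step 3: $\rho$ is semilinear.} By (\ref{edge}), if $b_{x}$ is a multiple
of $\sigma$ then so is $b_{y}$ for every neighbor $y$ of $x$. As $G$ is
connected, $b_{w}=c_{w}\sigma$ for every $w$, with $c_{w}\neq0$. Divide the
vectors $\rho(w_{t})$, $t\in F$, by $c_{w}$, and identify $F$ with $\sigma(F)$.
Now $b_{w}(t)=t$, and (\ref{edge}) says that $N_{xy}N_{yx}=A_{xy}^{2}$. For
neighbors $x$ and $y$ put $\varepsilon_{xy}=N_{xy}/A_{xy}$, so that
$\varepsilon_{xy}\varepsilon_{yx}=1$.

Let $X$ be the vertex-set of a chordless cycle. Let $p\neq0$ be the product of
the entries $A_{xy}$ around the cycle, and let $\varepsilon$ be the product of
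the $\varepsilon_{xy}$ in one direction. In the expansions of the two
determinants in (\ref{det}), all terms agree except those of the two cyclic
permutations that traverse the cycle. So the determinants differ by
$\pm p(\varepsilon+\varepsilon^{-1}-2)$. If we take
$t_{w}=-\sum_{x\in X}A_{wx}$, then the first determinant is $0$, and hence so is
the second. Therefore $(\varepsilon-1)^{2}=0$, and $\varepsilon=1$.

A chord divides a cycle into two shorter cycles, so the product of the
$\varepsilon_{xy}$ around every cycle is $1$. It follows that there are nonzero
$d_{w}\in F'$ with $\varepsilon_{xy}=d_{x}/d_{y}$. That is, $N=DAD^{-1}$ where
$D=\mathrm{diag}(d_{w})$. Then $\rho(w_{t})=d_{w}^{-1}D(Ae_{w}+te_{w})$ and
$\rho(w_{\infty})=d_{w}^{-1}De_{w}$, as required.
\end{proof}

\section{Classifying graphs and subspaces}

\begin{proof}[Proof of Theorem \ref{codes}]
Field automorphisms and similitudes preserve orthogonality. Applying this to
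each component, we see that condition 1 implies condition 2.

Let $\beta$ be an isomorphism as in condition 2. By Theorem \ref{lines}, and the
fact that tame automorphisms extend to the extended matroid, we may assume that
$\beta$ is compatible on $W$. Then $\beta$ matches the components of $S$ with
those of $S'$. The elements of $\Lambda(S)$ that belong to the component with
vertex-set $Z$ are those in the closure of $W_{Z}$. So we may assume that $S$
and $S'$ are connected, that they have the same vertex-set, and that
$\beta(W_{v})=W_{v}$ for all $v$. The sets $\Lambda(S)$ and $\Lambda(S')$ have
the same rank, $2k$ say, so $\dim S=\dim S'=n-k$.

Let $L,L'\subseteq K_{V\cup R}$ be given by Lemma \ref{purify}. By Lemma
\ref{present} we may assume that $L=S(G)$ for a connected $F$-graph $G$.

Case 1: $k\leq1$ and $G$ is locally equivalent to a star. We may assume that $G$
is a star. In this case $\beta$ is a compatible isomorphism
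$M(L)\rightarrow M(L')$ that fixes every vertex of $V\cup R$. By Lemma
\ref{present} we may also assume that $L'=S(G')$ and $\beta(\Phi)=\Phi$. In any
$F$-graph, distinct vertices $v$ and $w$ are neighbors exactly when $W_{v}$ is
not contained in the closure of $\Phi-\{w_{\infty}\}$. So $G'$ is a star with
the same edges as $G$. Scaling the leaves and changing loops transforms $G$ into
$G'$. Hence $L'=g(L)$ for a similitude $g$ that fixes all vertices, and
$S'=L'\cap K_{V}=g(S)$.

Case 2: $k\geq2$, or $G$ is not locally equivalent to a star. Then $G$ has at
least three vertices, so no vertex is degenerate. Assigning to each element $e$
a vector that represents $\beta(e)$, we obtain a representation $\rho$ of
$M^{+}(S)$ in $K/S'$. If $k\geq2$, then $\beta$ restricts to a collineation
$\Lambda(S)\rightarrow\Lambda(S')$ of projective spaces of dimension at least
$3$. By the fundamental theorem of projective geometry \cite[Theorem 2.26]{A},
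this collineation is induced by a semilinear map, so $\rho$ is semilinear on
$W_{r}$ for $r\in R$. Thus one of the conditions of Theorem \ref{unique} holds,
and the restriction of $\rho$ to $M(L)$ is induced by a $\sigma$-semilinear map
$\tau:K/S\rightarrow K/S'$.

The embedding $\sigma:F\rightarrow F$ is surjective, because $\beta$ maps each
$W_{v}$ onto a full projective line. As $\tau$ carries a basis to a basis, it is
bijective. It maps the image of each $K_{v}$ onto the image of $K_{v}$. It also
maps $S^{\perp}/S$ onto $S'^{\perp}/S'$, because the lines $W_{r}$ span the
first space and are mapped into the second. Lifting $\tau$ to each $K_{v}$, we
obtain a local map $g$ such that
\[
g(S_{1})=S'\quad\text{and}\quad g(S_{1}^{\perp})=S'^{\perp},\qquad
\text{where }S_{1}=\sigma S.
\]

It remains to see that $g$ is a similitude. Let $\Delta$ act on each $K_{v}$ as
the scalar $\det g_{v}$. For $s\in S_{1}$ and $s'\in S_{1}^{\perp}$ we have
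$\omega(\Delta s,s')=\omega(gs,gs')=0$, so $\Delta(S_{1})\subseteq S_{1}$.
Therefore $S_{1}$ is the direct sum of its intersections with the eigenspaces of
$\Delta$, and each of these eigenspaces has the form $K_{Z}$. As $S_{1}$ is
connected, there is only one eigenspace.
\end{proof}

\medskip

Theorem \ref{graphs} is now immediate. The subspace $S(G)$ is Lagrangian, so
$\Lambda(S(G))$ is empty and $M^{+}(S(G))=M_{F}(G)$. By Theorem \ref{codes},
$M_{F}(G_{1})\cong M_{F}(G_{2})$ if and only if $S(G_{1})$ and $S(G_{2})$ are
similar. Proposition \ref{dictionary} applies to each pair of corresponding
components.

\section{Omitting the logical elements}

In this section we prove Theorem \ref{plain}.

\subsection{The fields $GF(2)$ and $GF(3)$}

A local map that carries $S$ to $S'$ induces an isomorphism $M(S)\cong M(S')$.
Conversely, suppose $|F|\leq3$ and $M(S)\cong M(S')$. By Theorem \ref{lines}
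there is a compatible isomorphism. Two representations of a matroid over
$GF(2)$, or over $GF(3)$, differ only by a linear bijection and rescaling of the
representing vectors \cite{BL}. So the compatible isomorphism is induced by a
linear bijection $\tau:K/S\rightarrow K'/S'$. For corresponding vertices $v$ and
$v'$, this bijection maps the image of $K_{v}$ onto the image of $K_{v'}$. It
therefore lifts to a linear bijection $g_{v}:K_{v}\rightarrow K_{v'}$, whether
the two images have dimension $1$ or $2$. The resulting local map carries $S$ to
$S'$. Over $GF(2)$ every local map is a similitude, so part 1 is proved.

To finish part 2, let $n=6$. For $\delta\in GF(3)^{6}$ with coordinate sum $0$,
let $S_{\delta}$ be the totally isotropic subspace spanned by $(\mathbf{1},0)$
and $(0,\delta)$, where $\mathbf{1}$ is the all-ones vector. Take
$\delta=\mathbf{1}$ and $\delta'=(1,1,1,-1,-1,-1)$. A diagonal local map carries
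$S_{\delta}$ to $S_{\delta'}$. Both subspaces are connected, since their nonzero
vectors are nonzero at every vertex. The six summands of $\omega$ restrict to
equal forms on $S_{\delta}$, but not on $S_{\delta'}$. A similitude preserves
this property, so the two subspaces are not similar.

\subsection{Larger fields}

If $|F|\geq4$, choose distinct $\lambda,\mu\in F-\{0,1\}$. For
$\kappa\in\{\lambda,\mu\}$, let $p_{0},\dots,p_{6}$ be the columns of
\[
\begin{pmatrix}
1 & 0 & 1 & 1 & 0 & 1 & 1\\
0 & 1 & 1 & \lambda & 0 & 0 & 0\\
0 & 0 & 0 & 0 & 1 & 1 & \kappa
\end{pmatrix}.
\]
They form two four-point lines through $p_{0}$, so their matroid does not depend
on $\kappa$. Let $V$ have $i+2$ vertices of type $i$, for $0\leq i\leq6$, and
put $p(v)=p_{i}$ if $v$ has type $i$. The subspace
\[
S_{\kappa}=\Bigl\{(x,0)\Bigm|\sum_{v\in V}x_{v}\,p(v)=0\Bigr\}
\]
is totally isotropic. In $K/S_{\kappa}\cong F^{3}\oplus F^{V}$, the element
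$v_{\infty}$ is represented by $(p(v),0)$ and $v_{t}$ by $(t\,p(v),e_{v})$. So
$M(S_{\kappa})$ is obtained from the matroid of the vectors $p(v)$ by parallel
connection with an $(|F|+1)$-point line at each element. It is connected, and it
does not depend on $\kappa$.

Suppose $S_{\mu}=g(\sigma S_{\lambda})$ for a local map $g$. Then there is a
$\sigma$-semilinear bijection $\tau:K/S_{\lambda}\rightarrow K/S_{\mu}$ that
induces a matroid isomorphism. The only nontrivial parallel classes are those of
the $p_{i}$, and they have different sizes. So $\tau$ maps each $p_{i}$ to a
multiple of the corresponding column for $\mu$. The columns
$p_{0},p_{1},p_{2},p_{4},p_{5}$ show that $\tau$ acts on $F^{3}$ as a scalar
multiple of $\sigma$. Then $p_{3}$ gives $\sigma(\lambda)=\lambda$, while
$p_{6}$ gives $\sigma(\lambda)=\mu$. This contradiction proves part 3.

These examples have dimension $n-3$, and Theorem \ref{codes} shows that there
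are none of dimension $n$. We have not determined, for each field, whether
examples of dimension $n-1$ or $n-2$ exist.

\end{document}
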